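\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ass}{\mathcal{A}}
\newcommand{\Cr}{\mathrm{Cr}}

\begin{document}

\title[Ears and poset associahedra]{Ears and the $\gamma$-positivity of poset associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galashin's poset associahedra are simple polytopes that need not be flag, and it is an open problem whether their $h$-polynomials are always $\gamma$-positive. We prove that they are whenever the Hasse diagram is outerplanar. More generally, the $\gamma$-positivity of a poset and all its minors is preserved by attaching an arbitrarily oriented path at two comparable elements, and by gluing two posets at one element. The proof refines the quadratic recursion of the Eulerian polynomials to a system of three recursions, which follows a hyperplane section of the polytope. The problem for arbitrary posets remains open.
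\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite connected poset with $n\geq2$ elements. A \emph{tube} of $P$ is a nonempty convex subset that is connected in the Hasse diagram. For disjoint tubes $\sigma$ and $\tau$, write $\sigma\prec\tau$ if $x<y$ for some $x\in\sigma$ and $y\in\tau$. A \emph{tubing} is a set $T$ of tubes, each with at least two elements, such that
\begin{itemize}
\item $P\in T$, and any two members of $T$ are nested or disjoint;
\item there is no cycle $\tau_1\prec\tau_2\prec\cdots\prec\tau_k\prec\tau_1$ in $T$.
\end{itemize}
The member $P$ is usually left out, but it will be convenient to keep it. Galashin~\cite{ga} constructed a simple polytope $\Ass(P)$ of dimension $n-2$, the \emph{poset associahedron}, whose faces correspond to the tubings. The face of $T$ has dimension $\dim T:=n-1-|T|$, so the $h$-polynomial of $\Ass(P)$ is
\begin{equation}\label{def:h}
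h(P)=\sum_T(t-1)^{\dim T}.
\end{equation}
Chains give the associahedra and the Narayana polynomials. The claw with $m$ leaves gives the permutohedron and the Eulerian polynomial $A_m(t)$.

By the Dehn--Sommerville relations there is a unique expansion
\[
h(P)=\sum_{k}\gamma_k(P)\,t^k(1+t)^{n-2-2k}.
\]
Denote by $\Gamma_d$ the set of nonnegative linear combinations of the polynomials $t^k(1+t)^{d-2k}$ for $0\leq k\leq d/2$, with $\Gamma_d=\{0\}$ if $d<0$. Clearly
\[
\Gamma_d\,\Gamma_e\subseteq\Gamma_{d+e},\qquad(1+t)\Gamma_d\subseteq\Gamma_{d+1}\qquad\text{and}\qquad t\,\Gamma_d\subseteq\Gamma_{d+2}.
\]
We call $P$ \emph{$\gamma$-positive} if $h(P)\in\Gamma_{n-2}$. The following problem goes back to the work of Galashin, Nguyen and Sack~\cite{ga,ns1,ns2}; see Nguyen's thesis~\cite{ng} for a survey.

\begin{conjecture}\label{conj:main}
Every finite connected poset is $\gamma$-positive.
\end{conjecture}

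If the Hasse diagram of $P$ is a tree, then $\Ass(P)$ is the graph associahedron of its line graph (cf.~\cite{ns1}). That graph is chordal, so the conjecture holds by Postnikov, Reiner and Williams~\cite[Theorem~11.6]{prw}. For brooms, which are particular trees, Nguyen and Sack~\cite{ns1} explained the $\gamma$-positivity through stack-sorting. They also proved that $h(P)$ depends only on the comparability graph of $P$; see~\cite{ns2}.

Cycles in the Hasse diagram change the nature of the problem. Consider the \emph{crown}
\[
\Cr_k\colon\quad x_1<y_1>x_2<y_2>\cdots>x_k<y_k>x_1.
\]
The $k$ tubes $\{x_i,y_i\}$ do not lie in a common tubing, although any $k-1$ of them do. Hence $\Ass(\Cr_k)$ is not flag for $k\geq3$. In particular, Conjecture~\ref{conj:main} is not a special case of Gal's conjecture~\cite{gal} on flag spheres.

We do not prove Conjecture~\ref{conj:main} in full. We do prove it for a class that contains all trees and all crowns and allows arbitrarily many cycles, in every orientation.

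\begin{theorem}\label{thm:outer}
Every finite connected poset with an outerplanar Hasse diagram is $\gamma$-positive.
\end{theorem}

This is a consequence of a more general theorem, which is best stated for directed graphs. In this paper a \emph{digraph} is finite, connected and acyclic, and may have multiple edges. It defines a poset, in which $x<y$ if there is a directed path from $x$ to $y$, and we apply the notions above to this poset. For a tube $\tau$ of a digraph $G$, let $G|\tau$ be the induced digraph on $\tau$, and let $G/\tau$ be obtained by contracting $\tau$ to one vertex and deleting the edges inside it. A \emph{minor} of $G$ is the result of any sequence of these two operations. We call $G$ \emph{hereditarily $\gamma$-positive} if all its minors, including $G$, are $\gamma$-positive. A single vertex is regarded as $\gamma$-positive, with $h=\gamma_0=1$.

A \emph{leaf} is a vertex that meets exactly one edge. To \emph{attach an ear} to a digraph $Q$ is to add a path whose two ends lie in $Q$ and whose inner vertices are new. The ends may coincide, and the edges of the path may be oriented in any way that keeps the result acyclic. Our main result is the following.

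\begin{theorem}\label{thm:ear}
Let $Q$ be hereditarily $\gamma$-positive. Let $P$ be obtained from $Q$ by attaching a leaf, or an ear whose ends are equal or comparable in $Q$. Then $P$ is hereditarily $\gamma$-positive, and $\gamma_k(P)\geq\gamma_k(Q)$ for all $k$.
\end{theorem}

There is a companion result for cut vertices.

\begin{theorem}\label{thm:cut}
If $G_1$ and $G_2$ are hereditarily $\gamma$-positive, then so is the digraph obtained by identifying a vertex of $G_1$ with a vertex of $G_2$.
\end{theorem}

The method comes from Lin, Wang and Zeng~\cite{lwz}. They study the $q$-binomial-Eulerian polynomials through a quadratic recursion that records the position of one distinguished letter, and they obtain unimodality from sums of products with a common center of symmetry. The prototype is
\begin{equation}\label{rec:euler}
A_{m+1}(t)=(1+t)A_m(t)+t\sum_{k=1}^{m-1}\binom{m}{k}A_k(t)A_{m-k}(t).
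\end{equation}
For us the distinguished letter is a leaf. We cut the ear open at one end, and remember the cut as a hyperplane that meets a poset associahedron. Then we remove the resulting tail one leaf at a time. The idea of following a section together with the parts on its two sides is borrowed from the proofs of Stanley~\cite{st} and Lee~\cite{lee} that the $cd$-index of a polytope is nonnegative. In our setting these parts need not be $\gamma$-positive. The main point is to find a correction term that makes the recursions close up with $\gamma$-positive coefficients.

Section~\ref{sec:rec} establishes the quadratic recursions. In Section~\ref{sec:proof} we deduce Theorems~\ref{thm:outer}, \ref{thm:ear} and~\ref{thm:cut}. In Section~\ref{sec:crown} we treat the crowns explicitly, starting from the continued fraction of the Narayana polynomials. We close with two conjectures that isolate what is missing for arbitrary posets.

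\section{Quadratic recursions and sections of poset associahedra}\label{sec:rec}

Let $G$ be a digraph with vertex set $V$. A convex subset of $V$ is connected in $G$ if and only if it is connected in the Hasse diagram. A connected subset is convex if and only if contracting it creates no directed cycle.

We first restate the definition of a tubing in local terms. Let $T$ be a family of connected subsets of $V$, each with at least two vertices, which contains $V$ and whose members are pairwise nested or disjoint. The \emph{children} of $\sigma\in T$ are the maximal members of $T$ properly contained in $\sigma$, together with the singletons of $\sigma$ that lie in none of these. The \emph{local quotient} $G_\sigma$ is obtained from the induced graph on $\sigma$ by contracting each child.

\begin{lemma}[cf.~\cite{ga}]\label{lem:local}
The family $T$ is a tubing if and only if every $G_\sigma$ is acyclic. In that case $\dim T=\sum_{\sigma\in T}(|G_\sigma|-2)$, where $|G_\sigma|$ is the number of children of $\sigma$.
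\end{lemma}

\begin{proof}
Suppose that every $G_\sigma$ is acyclic, and list the children of each $\sigma$ in an order compatible with $G_\sigma$. This produces a linear extension of $G$ in which every member of $T$ is an interval. So the members are convex and $\prec$ has no cycle.

Conversely, consider a simple directed cycle in some $G_\sigma$. It cannot consist of singletons, because $G$ is acyclic. If it passes through exactly one member of $T$, that member is not convex. If it passes through several, they form a cycle for $\prec$.

The last assertion follows from $\sum_\sigma(|G_\sigma|-1)=|V|-1$.
\end{proof}

By the lemma, the tubings that contain a given tube $\tau$ with $2\leq|\tau|<|V|$ correspond to pairs of a tubing of $G|\tau$ and a tubing of $G/\tau$, and the dimensions add. Thus
\begin{equation}\label{eq:fact}
\sum_{T\ni\tau}(t-1)^{\dim T}=h(G|\tau)\,h(G/\tau).
\end{equation}

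\subsection{Inserting a leaf}

Let $\rho$ be a leaf of $G$ with neighbor $r$, and suppose that $G'=G-\rho$ has at least two vertices. Take a tubing $T'$ of $G'$, and let
\[
\{r\}=\sigma_0\subsetneq\sigma_1\subsetneq\cdots\subsetneq\sigma_k=V\setminus\{\rho\},
\]
where $\sigma_1,\dots,\sigma_k$ are the members of $T'$ that contain $r$. We extend $T'$ to $G$ in one of the following ways.
\begin{itemize}
\item[$(\mathrm a_i)$] For $1\leq i\leq k$: add $\rho$ to each of $\sigma_i,\dots,\sigma_k$.
\item[$(\mathrm b_i)$] For $0\leq i\leq k$: add $\rho$ to each of $\sigma_{i+1},\dots,\sigma_k$, and create the new member $\sigma_i\cup\{\rho\}$.
\end{itemize}
The move $(\mathrm a_i)$ attaches a leaf to one local quotient and raises the dimension by one. The move $(\mathrm b_i)$ creates a local quotient with two vertices and keeps the dimension. By Lemma~\ref{lem:local}, both produce tubings. Every tubing of $G$ arises exactly once in this way. Indeed, the smallest member containing $\rho$ also contains $r$, and the move is of the first or the second kind according as this member has more than two or exactly two children.

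The moves have total weight $k(t-1)+(k+1)=(1+t)+t(k-1)$, and $k-1$ counts the members of $T'$ that contain $r$, other than the whole vertex set. So~\eqref{eq:fact} gives the next lemma.

\begin{lemma}\label{lem:leaf}
We have
\begin{equation}\label{rec:leaf}
h(G)=(1+t)\,h(G')+t\sum_\tau h(G'|\tau)\,h(G'/\tau),
\end{equation}
where $\tau$ ranges over the tubes of $G'$ with $r\in\tau$ and $2\leq|\tau|<|V|-1$.
\end{lemma}

For claws this is~\eqref{rec:euler}. For trees it is an instance of the construction of Buchstaber and Volodin~\cite{bv}, in which faces of a cylinder are shaved off.

\subsection{Three recursions for a section}

A \emph{triple} $(G,\rho,b)$ consists of a digraph and two distinct vertices. For a tubing $T$, let $\sigma$ be the smallest member that contains both $\rho$ and $b$. These two vertices lie in different children $\bar\rho$ and $\bar b$ of $\sigma$.

\begin{Def}
The tubing $T$ has \emph{type} $<$, $>$ or $\parallel$ according as $\bar\rho<\bar b$, $\bar\rho>\bar b$, or $\bar\rho$ and $\bar b$ are incomparable in $G_\sigma$. Let $h^{<}$ and $h^{>}$ be the parts of the sum~\eqref{def:h} coming from the first two types, and put
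\[
R=\sum_{T\text{ of type }\parallel}(t-1)^{\dim T-1}.
\]
\end{Def}

For type $\parallel$ the connected digraph $G_\sigma$ has at least three vertices, so $R$ is a polynomial. By definition,
\begin{equation}\label{eq:split}
h=h^{<}+h^{>}+(t-1)R.
\end{equation}
One may think of $\Ass(G)$ as a compactified space of order-preserving maps $x$, as in~\cite{ga}, and of $R$ as the $h$-polynomial of its section $x_\rho=x_b$. This picture is not needed in the proofs.

For a function $F$ on triples, define
\[
(\cL F)(G,\rho,b)=\sum_{\tau}h(G|\tau)\,F(G/\tau,\rho,b),
\]
where $\tau$ ranges over the tubes with $\rho\in\tau$, $b\notin\tau$ and $|\tau|\geq2$. Here and below a vertex and its image in a contraction have the same name. We also set
\[
K(G,\rho,b)=\sum_\tau h(G|\tau)\,h(G/\tau),
\]
where $\tau$ ranges over the tubes different from $V$ that contain both $\rho$ and $b$. Finally, let
\begin{equation}\label{def:C}
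C^{<}=h^{<}-R+t\,\cL R\qquad\text{and}\qquad C^{>}=h^{>}-R+t\,\cL R.
\end{equation}
The correction $t\,\cL R$ is essential. For the path $\rho\to r\leftarrow s\to b$ we have $h^{>}=1$, $R=1+t$ and $\cL R=1$, so that $h^{>}-R=-t$ while $C^{>}=0$.

\begin{theorem}\label{thm:rec}
Let $\rho$ be a leaf of $G$ whose edge is $\rho\to r$, and let $b$ be a vertex different from $\rho$ and $r$. For a function $F$ on triples, write $\widehat F$ for its value at $(G,\rho,b)$ and $F$ for its value at $(G-\rho,r,b)$. Then
\begin{align}
\widehat R&=(1+t)R+C^{>},\label{rec:R}\\
\widehat{C^{>}}&=t\,\cL C^{>}+t(1+t)\,\cL R,\label{rec:Cg}\\
\widehat{C^{<}}&=(1+t)\,C^{<}+t\,\cL C^{<}+2tR+tK.\label{rec:Cl}
\end{align}
If the edge is $r\to\rho$, the same holds with $<$ and $>$ exchanged.
\end{theorem}

\begin{proof}
The last sentence follows by reversing all edges. Let $T'$ be a tubing of $G'=G-\rho$, with $\sigma_0,\dots,\sigma_k$ as above, and define $j$ by $b\in\sigma_j\setminus\sigma_{j-1}$. We sort the moves into three groups.
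\begin{itemize}
\item The moves $(\mathrm a_i)$ and $(\mathrm b_i)$ with $i<j$ put $\rho$ in the same child of $\sigma_j\cup\{\rho\}$ as $r$. They preserve the type, and their total weight is $1+t(j-1)$.
\item The move $(\mathrm a_j)$ makes $\{\rho\}$ a child of $\sigma_j\cup\{\rho\}$, whose only edge points to $\sigma_{j-1}$. The new type is $<$ if $T'$ has type $<$, and is $\parallel$ otherwise. The weight is $t-1$.
\item In the remaining moves, the edge of $\rho$ points to a child that contains both $r$ and $b$. The new type is $<$, and the total weight is $1+t(k-j)$.
\end{itemize}
The number $j-1$ counts the members of $T'$ that contain $r$ but not $b$, and contracting such a member does not change the type. The number $k-j$ counts the members that contain both $r$ and $b$, other than the whole vertex set. Summing over $T'$ and factorizing as in~\eqref{eq:fact}, we obtain
\begin{align}
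\widehat{h^{>}}&=h^{>}+t\,\cL h^{>},\label{raw1}\\
\widehat R&=tR+t\,\cL R+h^{>},\label{raw2}\\
\widehat{h^{<}}&=t\,h^{<}+t\,\cL h^{<}+h+tK.\label{raw3}
\end{align}

Next, the tubes of $G$ that occur in $\widehat{\cL R}$ are the sets $\tau\cup\{\rho\}$, where $\tau$ is a tube of $G'$ that contains $r$ but not $b$. Contracting such a set gives $G'/\tau$. The tube $\tau=\{r\}$ contributes $R$. For the other tubes we expand $h(G|(\tau\cup\{\rho\}))$ by~\eqref{rec:leaf}. Since the tubes of $G'$ containing a tube $\tau'$ correspond to the tubes of $G'/\tau'$ containing the contracted vertex, this yields
\begin{equation}\label{raw4}
\widehat{\cL R}=R+(1+t)\,\cL R+t\,\cL^2R.
\end{equation}

Now~\eqref{rec:R} is~\eqref{raw2} rewritten by means of~\eqref{def:C}. From~\eqref{raw2} and~\eqref{raw4},
\[
-\widehat R+t\,\widehat{\cL R}=-h^{>}+t^2\cL R+t^2\cL^2R.
\]
Adding~\eqref{raw1} gives
\[
\widehat{C^{>}}=t\,\cL h^{>}+t^2\cL R+t^2\cL^2R=t\,\cL C^{>}+t(1+t)\,\cL R,
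\]
which is~\eqref{rec:Cg}. Adding~\eqref{raw3} instead, and using~\eqref{eq:split}, gives
\[
\widehat{C^{<}}=(1+t)h^{<}+t\,\cL h^{<}+(t-1)R+t^2\cL R+t^2\cL^2R+tK.
\]
On the other hand,
\[
(1+t)C^{<}+t\,\cL C^{<}=(1+t)h^{<}+t\,\cL h^{<}-(1+t)R+t^2\cL R+t^2\cL^2R.
\]
The difference is $2tR+tK$, which proves~\eqref{rec:Cl}.
\end{proof}

As an example, let $R_m$ be the value of $R$ for the zigzag path with $m$ edges, where $\rho$ and $b$ are the two ends. Theorem~\ref{thm:rec} gives
\begin{align*}
R_2&=1,\\
R_3&=1+t,\\
R_4&=(1+t)^2+3t,\\
R_5&=(1+t)^3+5t(1+t),\\
R_6&=(1+t)^4+10t(1+t)^2+10t^2.
\end{align*}

\section{Proof of Theorems~\ref{thm:outer}, \ref{thm:ear} and~\ref{thm:cut}}\label{sec:proof}

We show in Subsection~\ref{ssec:tail} that the sections coming from ears are $\gamma$-positive, and in Subsection~\ref{ssec:glue} how to close the ear again. The remaining subsections put these facts together.

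\subsection{Positivity along a tail}\label{ssec:tail}

\begin{Def}
A triple $(G,\rho,b)$ is \emph{tailed} if $G$ has a path $\rho=v_0,v_1,\dots,v_m$, with $m\geq0$, such that
\begin{itemize}
\item $v_0,\dots,v_{m-1}$ differ from $b$ and meet no edge outside the path;
\item $v_m$ is equal or comparable to $b$.
\end{itemize}
\end{Def}

\begin{lemma}\label{lem:tail}
If $(G,\rho,b)$ is tailed and the tube $\tau$ does not contain both $\rho$ and $b$, then $(G/\tau,\rho,b)$ is tailed.
\end{lemma}

\begin{proof}
If $\tau\subseteq\{v_0,\dots,v_{m-1}\}$, the path merely becomes shorter. Otherwise, since $\tau$ is connected, it meets the path in a final segment $v_i,\dots,v_m$ or not at all. The image of the path then has the required form, because contraction sends comparable vertices to comparable or equal vertices.
\end{proof}

\begin{proposition}\label{prop:pos}
Let $(G,\rho,b)$ be tailed, where $G$ has $n$ vertices and is hereditarily $\gamma$-positive. Then $R\in\Gamma_{n-3}$ and $C^{<},C^{>}\in\Gamma_{n-2}$.
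\end{proposition}

\begin{proof}
We use induction on $n$. Suppose first that $\rho$ and $b$ are comparable, say $\rho<b$. A tube containing both vertices contains a directed path between them, so every tubing has type $<$. The same is true in each contraction that occurs in $\cL R$. Hence
\begin{equation}\label{eq:base}
R=0,\qquad C^{<}=h(G)\qquad\text{and}\qquad C^{>}=0.
\end{equation}

Otherwise $\rho$ is a leaf, its neighbor $r$ differs from $b$, and $(G-\rho,r,b)$ is tailed. The digraph $G-\rho$ is a minor of $G$. By Lemma~\ref{lem:tail}, the induction hypothesis applies to $(G-\rho,r,b)$ and to all its contractions that occur in $\cL$. At this triple we therefore have
\[
R\in\Gamma_{n-4},\quad C^{<},C^{>}\in\Gamma_{n-3},\quad\cL R\in\Gamma_{n-5},\quad\cL C^{<},\cL C^{>},K\in\Gamma_{n-4}.
\]
So every term on the right of~\eqref{rec:R} lies in $\Gamma_{n-3}$, and every term on the right of~\eqref{rec:Cg} and~\eqref{rec:Cl} lies in $\Gamma_{n-2}$.
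\end{proof}

\subsection{Identifying two vertices}\label{ssec:glue}

A \emph{Delannoy path} is a lattice path with steps $(1,0)$, $(0,1)$ and $(1,1)$. Let $d(D)$ be the number of diagonal steps of such a path $D$. Since $1-x-y-(t-1)xy=(1-x)(1-y)-txy$, we have
\begin{equation}\label{eq:del}
\sum_{D\colon(0,0)\to(i,j)}(t-1)^{d(D)}=\sum_{k\geq0}\binom ik\binom jk t^k.
\end{equation}

\begin{proposition}\label{prop:glue}
Let $\rho$ and $b$ be incomparable vertices of $G$, and let $P$ be obtained by identifying them. Then
\begin{equation}\label{eq:glue}
h(P)=\sum_{k\geq0}t^k\sum_{\tau_\bullet,\pi_\bullet}R(G/\tau_k/\pi_k,\rho,b)\prod_{l=1}^kh\bigl((G|\tau_l)/\tau_{l-1}\bigr)\,h\bigl((G|\pi_l)/\pi_{l-1}\bigr).
\end{equation}
The inner sum is over the chains of tubes
\[
\{\rho\}=\tau_0\subsetneq\cdots\subsetneq\tau_k\qquad\text{and}\qquad\{b\}=\pi_0\subsetneq\cdots\subsetneq\pi_k
\]
such that $\tau_k$ and $\pi_k$ are disjoint and contracting both leaves $G$ acyclic.
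\end{proposition}

\begin{proof}
Let $T$ be a tubing of $G$ of type $\parallel$, and let $\sigma$ be its smallest member containing $\rho$ and $b$. Let $\alpha_1\subsetneq\cdots\subsetneq\alpha_i$ be the members that contain $\rho$ but not $b$, and let $\beta_1\subsetneq\cdots\subsetneq\beta_j$ be those that contain $b$ but not $\rho$. Put $\alpha_0=\{\rho\}$ and $\beta_0=\{b\}$. Since $\alpha_i$ and $\beta_j$ are incomparable in $G_\sigma$, no edge joins them.

Given a Delannoy path $D$ from $(0,0)$ to $(i,j)$, replace the members $\alpha_1,\dots,\alpha_i,\beta_1,\dots,\beta_j$ by the sets $\alpha_p\cup\beta_q$, where $(p,q)$ ranges over the points of $D$ other than the origin. Then take the images of all members in $P$. We obtain a family $T_D$ of connected sets that are pairwise nested or disjoint. Its local quotients are as follows.
\begin{itemize}
\item At $\alpha_p\cup\beta_q$, it is $G_{\alpha_p}$, or $G_{\beta_q}$, or these two joined at one vertex, according to the step of $D$ that ends at $(p,q)$.
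\item At $\sigma$, it is $G_\sigma$ with two incomparable vertices identified.
\item At every other member it is unchanged.
\end{itemize}
All of them are acyclic, so $T_D$ is a tubing of $P$. As $P$ has one vertex fewer than $G$ and $|T_D|=|T|-d(D)$, we have $\dim T_D=\dim T-1+d(D)$.

Every tubing of $P$ arises from exactly one pair $(T,D)$. To see this, consider its members that contain the identified vertex. They form a chain. The preimage in $G$ of each of them is either connected, or has two components, one containing $\rho$ and one containing $b$. The smallest connected preimage is $\sigma$, and the components of the smaller preimages determine the sets $\alpha_p$, $\beta_q$ and the path $D$. The list above shows that the resulting family $T$ has acyclic local quotients. It has type $\parallel$, because no edge joins $\alpha_i$ and $\beta_j$, and a longer directed path between them in $G_\sigma$ would become a directed cycle after the identification.

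It now follows from~\eqref{eq:del} that
\[
h(P)=\sum_{k\geq0}t^k\sum_{T\text{ of type }\parallel}\binom ik\binom jk(t-1)^{\dim T-1}.
\]
The binomial coefficients count the ways to select $k$ of the tubes $\alpha_1,\dots,\alpha_i$ and $k$ of the tubes $\beta_1,\dots,\beta_j$. Summing over the selected tubes first, and factorizing as in~\eqref{eq:fact}, gives~\eqref{eq:glue}.
\end{proof}

If $G$ has $n$ vertices, then the $2k$ factors of the product in~\eqref{eq:glue} have degrees summing to $|\tau_k|+|\pi_k|-2-2k$, and $G/\tau_k/\pi_k$ has $n+2-|\tau_k|-|\pi_k|$ vertices. Lemma~\ref{lem:tail} and Proposition~\ref{prop:pos} thus have the following consequence.

\begin{corollary}\label{cor:glue}
Suppose in addition that $(G,\rho,b)$ is tailed and $G$ is hereditarily $\gamma$-positive. Then every term of~\eqref{eq:glue} lies in $\Gamma_{n-3}$. In particular, $P$ is $\gamma$-positive.
\end{corollary}

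\subsection{Ears and outerplanar Hasse diagrams}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:ear}}]
Suppose first that a leaf is attached. Every minor of $P$ is a minor of $Q$, possibly with a leaf attached. So both assertions follow from Lemma~\ref{lem:leaf}.

Now let $P$ be obtained by attaching an ear with ends $a$ and $b$, which are equal or comparable in $Q$. Detach the ear from $b$, and call its free end $\rho$. The resulting digraph $G$ is $Q$ with a pendant path $\rho=v_0,\dots,v_m=a$, so it is hereditarily $\gamma$-positive by the first paragraph. The triple $(G,\rho,b)$ is tailed. Moreover $\rho$ and $b$ are incomparable in $G$, since $P$ is acyclic. By Corollary~\ref{cor:glue}, the digraph $P$ is $\gamma$-positive.

For the inequality, let $G_l=G-\{v_0,\dots,v_{l-1}\}$, and let $i<m$ be the largest index such that $v_i$ is neither equal nor comparable to $b$. Then $v_{i+1}$ is comparable to $b$ and differs from it. By symmetry we may assume that $v_i\to v_{i+1}$, which forces $v_{i+1}>b$. By~\eqref{rec:R} and~\eqref{eq:base},
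\[
R(G_i,v_i,b)=h(G_{i+1}).
\]
In each of the following steps, no $\gamma$-coefficient decreases:
\begin{itemize}
\item from $h(Q)$ to $h(G_{i+1})$, by the case of leaves;
\item from $R(G_i,v_i,b)$ to $R(G,\rho,b)$, by~\eqref{rec:R} and Proposition~\ref{prop:pos};
\item from $R(G,\rho,b)$ to $h(P)$, by Corollary~\ref{cor:glue}.
\end{itemize}
Hence $\gamma_k(P)\geq\gamma_k(Q)$ for all $k$.

It remains to treat the minors of $P$. It is enough to show that, for every tube $\tau$, each of $P|\tau$ and $P/\tau$ is either hereditarily $\gamma$-positive, or obtained from a hereditarily $\gamma$-positive digraph by attaching an ear with equal or comparable ends.

If $\tau$ is disjoint from $Q$, then $P|\tau$ is a path, and $P/\tau$ is $Q$ with a shorter ear. Otherwise, let $\tau'$ be the set of vertices of $Q$ in $\tau$. This set is convex in $Q$. It is also connected. Indeed, if a simple path in $\tau$ between two vertices of $\tau'$ uses the ear, then $a,b\in\tau$, and the ear can be replaced by a directed path of $Q$ between $a$ and $b$, which lies in $\tau$ by convexity. Thus $\tau'$ is a tube of $Q$. Now $P|\tau$ is $Q|\tau'$ with the whole ear, or with at most two pendant paths. Likewise, $P/\tau$ is $Q/\tau'$ with at most one ear, whose ends are the images of $a$ and $b$. In each case the ends of the ear are still equal or comparable, and pendant paths are covered by the case of leaves.
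\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:outer}}]
We show by induction on the number of edges that every acyclic orientation of a connected simple outerplanar graph is hereditarily $\gamma$-positive. Choose a block $B$ that contains at most one cut vertex. Let $v$ be that vertex, or any vertex of $B$ if there is none.

If $B$ is an edge, its other end is a leaf. Otherwise $B$ is a polygon with noncrossing chords. If there is no chord, then $B$ is an ear with both ends at $v$. If there are chords, then at least two of the regions of $B$ are bounded by a single chord and an arc of the polygon. Two such arcs have no inner vertex in common, so one of them does not have $v$ as an inner vertex. That arc is an ear whose ends are joined by an edge, and hence are comparable in the rest of the digraph.

In each case, deleting the leaf or the ear leaves a smaller connected outerplanar digraph, and Theorem~\ref{thm:ear} applies.
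\end{proof}

\begin{remark}
The argument covers every Hasse diagram that can be built from a vertex by attaching leaves, and ears whose ends are equal or adjacent. These are the connected \emph{ring graphs} of Gitler, Reyes and Villarreal~\cite{grv}. They need not be outerplanar, since any number of ears may be attached to one edge. Theorem~\ref{thm:ear} goes further still, because the ends of an ear need only be comparable.
\end{remark}

\subsection{Cut vertices}

For a digraph $G$ with $n\geq2$ vertices, a vertex $v$ and $k\geq1$, put
\[
H_k(G)=\sum_{\{v\}=\tau_0\subsetneq\tau_1\subsetneq\cdots\subsetneq\tau_k=V}\ \prod_{l=1}^kh\bigl((G|\tau_l)/\tau_{l-1}\bigr),
\]
where the $\tau_l$ are tubes, and let $H_0(G)=0$. If $G$ is hereditarily $\gamma$-positive, then $H_k(G)\in\Gamma_{n-1-k}$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:cut}}]
Let $G$ be obtained by joining $G_1$ and $G_2$ at $v$. Every minor of $G$ is a minor of $G_1$ or of $G_2$, or two such minors joined at a vertex. So it suffices to show that $G$ is $\gamma$-positive when both parts have at least two vertices.

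Let $T_1$ and $T_2$ be tubings of $G_1$ and $G_2$ having $i$ and $j$ members that contain $v$. As in the proof of Proposition~\ref{prop:glue}, a Delannoy path $D$ from $(0,0)$ to $(i,j)$ merges these two chains into one. Every tubing of $G$ arises exactly once in this way, and its dimension is $\dim T_1+\dim T_2+d(D)$. By~\eqref{eq:fact},
\[
\sum_{T_1}\binom{i-1}{k-1}(t-1)^{\dim T_1}=H_k(G_1),
\]
and similarly for $G_2$. Write $H_k=H_k(G_1)$ and $H'_k=H_k(G_2)$. Then~\eqref{eq:del} and Pascal's rule give
\begin{align*}
h(G)&=\sum_{k\geq0}t^k(H_{k+1}+H_k)(H'_{k+1}+H'_k)\\
&=\sum_{k\geq1}\Bigl(t^{k-1}(1+t)H_kH'_k+t^k\bigl(H_{k+1}H'_k+H_kH'_{k+1}\bigr)\Bigr).
\end{align*}
If $G$ has $n$ vertices, every term of the last sum lies in $\Gamma_{n-2}$.
\end{proof}

\section{Continued fractions and the crowns}\label{sec:crown}

For the crowns, the $\gamma$-coefficients have a closed form, which gives an independent check on our recursions. We recall that these posets are considered in~\cite{ng} under the name of cyclic fences, and we claim no priority for the formula.

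By Lemma~\ref{lem:leaf}, all orientations of the path with $m$ edges have the same $h$-polynomial $N_m$, the Narayana polynomial. The series $a=\sum_{m\geq1}N_mz^m$ satisfies
\begin{equation}\label{eq:nar}
\frac1z=\frac1a+1+t+ta,
\end{equation}
or equivalently
\[
a=\cfrac{z}{1-(1+t)z-\cfrac{tz^2}{1-(1+t)z-\cfrac{tz^2}{1-\cdots}}}.
\]

\begin{proposition}\label{prop:crown}
For $k\geq2$ we have $\gamma_i(\Cr_k)=4^i\binom{k-1}{i}^2$.
\end{proposition}

\begin{proof}
Number the $2k$ edges around the cycle. For a tubing, let $S$ be the set of edges that join different children of the whole vertex set. The local quotient is acyclic exactly when $S$ contains edges of both parities. Hence $h(\Cr_k)$ is the sum over such $S$ of $(t-1)^{|S|-2}\prod N_m$, where $m$ ranges over the numbers of edges between consecutive members of $S$, and $N_0=1$.

Write $\bar a=a(-z)$, and put
\[
\varphi=(t-1)z(1+a)\qquad\text{and}\qquad\psi=(t-1)z\,\frac{a-\bar a}{2}.
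\]
With the weight $(t-1)^{|S|}\prod N_m$, all nonempty sets $S$ contribute $-2k\,[z^{2k}]\log(1-\varphi)$. Those contained in one parity class contribute $-2k\,[z^{2k}]\log(1-\psi)$. Therefore
\begin{equation}\label{eq:log}
(t-1)^2h(\Cr_k)=2k\,[z^{2k}]\Bigl(\log(1-\psi)-\tfrac12\log\bigl((1-\varphi(z))(1-\varphi(-z))\bigr)\Bigr).
\end{equation}

Let $u=a\bar a$. Adding and subtracting~\eqref{eq:nar} and its image under $z\mapsto-z$, we find
\[
a+\bar a=-\frac{2(1+t)u}{1+tu}\qquad\text{and}\qquad z(a-\bar a)=-\frac{2u}{1-tu}.
\]
Since $(a-\bar a)^2=(a+\bar a)^2-4u$, it follows that
\[
z^2=-\frac{u(1+tu)^2}{(1-tu)^2(1-u)(1-t^2u)}.
\]
By~\eqref{eq:nar} we also have $1-\varphi=z(1+a)^2/a$. Consequently
\[
1-\psi=\frac{1-u}{1-tu}\qquad\text{and}\qquad(1-\varphi(z))(1-\varphi(-z))=\frac{1-u}{1-t^2u}.
\]
In terms of $y=-u/(1-tu)^2$, the series in~\eqref{eq:log} is $\frac12\log(1+(1-t)^2y)$, and
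\[
y=z^2\,\frac{1+(1-t)^2y}{1-4ty}.
\]
Lagrange inversion now gives
\[
h(\Cr_k)=[y^{k-1}]\frac{(1+(1-t)^2y)^{k-1}}{(1-4ty)^k}=\sum_{i=0}^{k-1}\binom{k-1}{i}^2(4t)^i(1+t)^{2k-2-2i},
\]
where the last step uses $1+(1-t)^2y=(1-4ty)+(1+t)^2y$.
\end{proof}

For instance, $\Cr_3$ is obtained by identifying the ends of the zigzag path with six edges. With the values $R_m$ from Section~\ref{sec:rec}, formula~\eqref{eq:glue} reads
\begin{align*}
h(\Cr_3)&=R_6+t\bigl(R_4+2N_2R_3+(2N_3+N_2^2)R_2\bigr)+t^2R_2\\
&=(1+t)^4+16t(1+t)^2+16t^2,
\end{align*}
in agreement with Proposition~\ref{prop:crown}.

\section{Closing remarks}

By Theorems~\ref{thm:ear} and~\ref{thm:cut}, a counterexample to Conjecture~\ref{conj:main} with the fewest elements would have a $2$-connected Hasse diagram, with no ear whose ends stay comparable after its removal. Our method stops when the tail has been used up and its last vertex is neither a leaf nor comparable to $b$. This already happens for three zigzag paths joining two incomparable elements.

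Theorem~\ref{thm:rec} and Proposition~\ref{prop:glue} do not require the triple to be tailed. This suggests the following two statements, for which our evidence is Proposition~\ref{prop:pos}.

\begin{conjecture}\label{conj:R}
For every triple $(G,\rho,b)$ with $n$ vertices, $R\in\Gamma_{n-3}$.
\end{conjecture}

\begin{conjecture}\label{conj:C}
For every triple $(G,\rho,b)$ with $n$ vertices, $C^{<},C^{>}\in\Gamma_{n-2}$.
\end{conjecture}

Conjecture~\ref{conj:R} implies Conjecture~\ref{conj:main}, by induction on the cycle rank of the underlying graph. Indeed, detaching one end of an edge that lies on a cycle lowers the cycle rank, passing to a minor does not raise it, and~\eqref{eq:glue} restores the edge. Conjecture~\ref{conj:C} is the additional input with which~\eqref{rec:R} would carry the positivity of $R$ along an arbitrary ear.

\end{document}
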